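# A short proof of well-posedness for the generalized Zakharov–Kuznetsov equation in dimensions three and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linares and Ramos proved that $\partial_tu+\partial_x\Delta u+\partial_x(u^{k+1})=0$ is locally well-posed in $H^s(\mathbb R^d)$ for $d\ge3$, $k\ge4$ and $s>\frac d2-\frac2k$. We give a short, self-contained proof. Every free wave is bounded pointwise by a function of $x$ times a function of $t$. This puts the nonlinearity in $L^1_tH^s$, so Minkowski's inequality is enough to handle the Duhamel term. The same proof covers $k=3$ and gives small-data scattering at the critical regularity. In a separate section we show that uniqueness in the Linares–Ramos theorem is unconditional.

## 1. Introduction

Write $z=(x,y)\in\mathbb R\times\mathbb R^{d-1}$ and $L=\partial_t+\partial_x\Delta$. For an integer $k$, consider

$$
Lu+\partial_x(u^{k+1})=0,\qquad u(0)=\phi\in H^s(\mathbb R^d). \tag{1}
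$$

The scaling-critical exponent is $s_c=\frac d2-\frac2k$.

The main theorem of Linares and Ramos [LR] concerns $d\ge3$, $k\ge4$ and $s>s_c$. It states that there are function spaces $\mathcal X^s_T$ such that (1) has a unique solution in $C([0,T];H^s)\cap\mathcal X^s_T$, with $T=T(\|\phi\|_{H^s})>0$, and that the solution map is locally Lipschitz.

We prove it with the space

$$
X^s_T=\{u\in C([0,T];H^s):\ Lu\in L^1_TH^s\},\qquad
\|u\|_{X^s_T}=\|u(0)\|_{H^s}+\|Lu\|_{L^1_TH^s}.
$$

**Theorem 1.** *Let $d\ge3$, $k\ge3$, $s\ge s_c$, and put $\gamma=\gamma(s)=\min\{k(s-s_c)/6,\ 1/4\}$. There is $c_0=c_0(d,k,s)>0$ with the following property. If $R,T>0$, $T^\gamma R^k\le c_0$ and $\|\phi\|_{H^s}\le R$, then (1) has exactly one solution $u\in X^s_T$. The solutions with two such data $\phi,\tilde\phi$ satisfy*

$$
\sup_t\|u(t)-\tilde u(t)\|_{H^s}\le\|u-\tilde u\|_{X^s_T}\le2\|\phi-\tilde\phi\|_{H^s}.
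$$

*If $s=s_c$, one may take $T=\infty$, with the convention $T^0=1$, and the solution scatters in $H^{s_c}$.*

For $s>s_c$ we have $\gamma>0$, so every $R$ is allowed. Taking $R=1+\|\phi\|_{H^s}$ gives the full theorem of [LR].

### Previous proofs

I know two proofs that cover the whole range of [LR].

* **Linares and Ramos** follow Ribaud and Vento [RV1, RV2]. They derive Strichartz and maximal estimates from a quoted sharp oscillatory integral bound. They then prove three retarded estimates. One rests on a singular kernel bound from [RV2], and another on an anisotropic Christ–Kiselev lemma. Their nonlinear estimate uses a paraproduct and several interpolations between mixed norms.
* **Correia and Leite** [CL] treat all $d\ge3$, $k\ge2$, $s>s_c$, and also prove nonlinear smoothing. They use Bourgain spaces, the reduction to frequency-restricted estimates from [COS], an analysis of the resonance function by Morse's splitting lemma, and an induction theorem in $k$.

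At $s=s_c$, Grünrock [G] treated $d\in\{2,3\}$, $k\ge3$, and Kinoshita [K] treated small data for $k=2$, $d\ge3$. Both use $U^p$ and $V^p$ spaces.

### What is new

The main contribution is the proof, which occupies Sections 2 and 3. Its key step is a pointwise bound for free waves,

$$
|U(t)f(x,y)|\lesssim\sqrt{a(x)\,b(t)},\qquad \|a\|_{L^k}+\|b\|_{L^k}\lesssim\|f\|_{H^{s_c}},
$$

where $U(t)=e^{-t\partial_x\Delta}$. A bound by a function in $L^k_x$ costs $\frac d2-\frac1k$ derivatives, and a bound by a function in $L^k_t$ costs $\frac d2-\frac3k$. Their geometric mean costs exactly $s_c$. Applying this to $k$ factors of the nonlinearity, and Kato smoothing to the remaining one, gives an $L^1_tH^s$ bound by Cauchy–Schwarz.

The proof uses no inhomogeneous smoothing estimate, Christ–Kiselev lemma, interpolation theorem, $L^p$ Littlewood–Paley theory, Bourgain space or resonance analysis. Its outside inputs are Plancherel's theorem, the Fourier transform of a Gaussian, the inequalities of Hölder, Minkowski, Young and Sobolev, and the contraction principle.

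To my knowledge, the endpoint $s=s_c$ in Theorem 1 is new for $d\ge4$. So is the following complement, which shows that the choice of solution space loses nothing.

**Theorem 2.** *Let $d\ge3$, $k\ge4$, $s>s_c$. Two distributional solutions of (1) in $C([0,T];H^s)$ with the same datum coincide.*

Section 4 proves this, and also a maximal estimate conjectured in [LR]. Theorem 1 does not depend on that section.

**Credit.** Combining smoothing, maximal and Strichartz estimates to put a nonlinearity in $L^1_tH^s$ goes back to the work of Kenig, Ponce and Vega on KdV [KPV1, KPV2]. Lemma 3(a) and its proof are standard [F, RV2]. Freezing the $x$-frequency to obtain a Schrödinger flow in $y$ is used by Herr and Kinoshita [HK]. The summation in Lemma 4 is Hedberg's trick [H]. Passing from free waves to general functions by superposition is the usual transfer principle; compare [T, Lemma 2.9].

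### Notation

The frequency variable is $\zeta=(\xi,\eta)$, and $\omega=\xi|\zeta|^2$. The Fourier transform is unitary, and $\widehat{U(t)f}=e^{it\omega}\hat f$. We write $Uf$ for the function $(t,z)\mapsto U(t)f(z)$, and $\langle x\rangle=1+|x|$. A subscript $T$ in a norm restricts time to $[0,T]$.

The *spectrum* of $f$ is the support of $\hat f$. A function in $L^2$ with compact spectrum is *band-limited*. Let $P_{\le\lambda}$ and $P_{>\lambda}$ be the sharp Fourier cutoffs to $|\zeta|\le\lambda$ and $|\zeta|>\lambda$. The letters $N,M$ range over $1,2,4,\dots$. Put $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$, and define

$$
v^*=\sum_N|P_Nv|.
$$

Thus $|v|\le v^*$ and $|P_{\le N}v|\le v^*$.

Throughout, $d,k,s,\gamma$ are as in Theorem 1. Sobolev's inequality gives $H^s\subset L^2\cap L^{dk/2}\subset L^{k+1}$. Hence multiplication is continuous from $(H^s)^{k+1}$ to $L^1$, and (1) makes sense in distributions for $u\in C([0,T];H^s)$.

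## 2. Free waves

**Lemma 3.** *Let $f\in L^2$ have spectrum in $\{|\zeta|\le N\}$, and let $2<p<\infty$. Then*

(a) $\ \|Uf\|_{L^\infty_xL^2_{y,t}}\le\big\||\zeta|^{-1}\hat f\big\|_2$;

(b) $\ \|Uf\|_{L^p_xL^\infty_{y,t}}\lesssim N^{\frac d2-\frac1p}\|f\|_2\ $ *and* $\ \|Uf\|_{L^p_tL^\infty_z}\lesssim N^{\frac d2-\frac3p}\|f\|_2$.

*Proof.* (a) We have $\partial_\xi\omega=3\xi^2+|\eta|^2\ge|\zeta|^2$. Fix $x$ and change variables from $\xi$ to $\omega$ in the Fourier integral for $Uf$. Plancherel's theorem in $(t,y)$ gives

$$
\iint|Uf|^2\,dy\,dt=\int\frac{|\hat f|^2}{\partial_\xi\omega}\,d\zeta\le\int\frac{|\hat f|^2}{|\zeta|^2}\,d\zeta .
$$

(b) By the scaling $(t,z)\mapsto(N^3t,Nz)$ we may assume $N=1$. Fix $\theta\in(2/p,1)$. For $\chi\in C_c^\infty(\mathbb R^d)$ put

$$
K_\chi(t,z)=\int e^{i(z\cdot\zeta+t\omega)}\chi(\zeta)\,d\zeta .
$$

We claim that, with constants depending on $\chi$ and $\theta$,

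$$
|K_\chi|\lesssim\langle t\rangle^{-\theta}\qquad\text{and}\qquad|K_\chi|\lesssim\langle x\rangle^{-\theta}. \tag{2}
$$

For Schwartz $g$ on $\mathbb R^{d-1}$, the Fourier transform of a Gaussian gives the usual Schrödinger bound

$$
\Big|\int e^{i(y\cdot\eta+\lambda|\eta|^2)}g(\eta)\,d\eta\Big|\lesssim\min\big\{\|g\|_1,\ |\lambda|^{-\frac{d-1}2}\|\hat g\|_1\big\}.
$$

Take $\lambda=t\xi$ and $g=\chi(\xi,\cdot)$. Since $\theta<1\le\frac{d-1}2$, the $\eta$-integral in $K_\chi$ is $O(|t\xi|^{-\theta})$, which is locally integrable in $\xi$. As $K_\chi$ is also bounded, the first estimate in (2) follows.

One integration by parts in $\xi$ gives

$$
xK_\chi=iK_{\partial_\xi\chi}-tK_{\chi\partial_\xi\omega}. \tag{3}
$$

The first estimate applies to both kernels on the right, so $\langle x\rangle|K_\chi|\lesssim\langle t\rangle^{1-\theta}$. Therefore

$$
\langle x\rangle^\theta|K_\chi|=(\langle x\rangle|K_\chi|)^\theta\,|K_\chi|^{1-\theta}\lesssim1,
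$$

which proves (2).

Now choose $\chi\ge0$ equal to $1$ on the unit ball. For $F\in C_c^\infty(\mathbb R^{1+d})$, Cauchy–Schwarz in $\zeta$ gives

$$
\Big|\iint Uf\,\overline F\Big|^2
\lesssim\|f\|_2^2\int\chi(\zeta)\Big|\iint e^{-i(z\cdot\zeta+t\omega)}F\,dz\,dt\Big|^2d\zeta
=\|f\|_2^2\iint(K_\chi*F)\,\overline F .
$$

Let $G(x)=\iint|F|\,dy\,dt$. By (2), the last integral is at most a constant times

$$
\iint\langle x-x'\rangle^{-\theta}G(x)G(x')\,dx\,dx'\lesssim\|G\|_{p'}^2 .
$$

This is Young's inequality, since $\langle\cdot\rangle^{-\theta}\in L^{p/2}(\mathbb R)$. Duality gives the first estimate in (b). The same computation with $G(t)=\int|F|\,dz$ gives the second. ∎

**Lemma 4 (separation of $x$ and $t$).** *For band-limited $f$ there are functions $a(x),b(t)\ge0$ such that*

$$
(Uf)^*(t,x,y)\lesssim\sqrt{a(x)b(t)},\qquad
\|a\|_{L^k}\lesssim\|f\|_{H^s},\qquad
\|b\|_{L^k_T}\lesssim T^{2\gamma/k}\|f\|_{H^s}.
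$$

*Proof.* Put

$$
a_N(x)=N^{-1/k}\sup_{y,t}|P_NUf|,\qquad b_N(t)=N^{1/k}\sup_z|P_NUf|,
$$

and let $a=\sup_Na_N$ and $b=\sup_Nb_N$. Then

$$
(Uf)^*\le\sum_N\min\{N^{1/k}a,\ N^{-1/k}b\}\lesssim\sqrt{ab}.
$$

Indeed, the sum vanishes if $ab=0$. Otherwise it splits at $N^{2/k}=b/a$ into two geometric series.

Let $\varepsilon=2\gamma/k$, so that $0\le\varepsilon<1/k$ and $s_c+3\varepsilon\le s$. For $a_N$, use Lemma 3(b) with $p=k$. For $b_N$, use it with $1/p=1/k-\varepsilon$, after Hölder's inequality in $t$. This gives

$$
\|a_N\|_{L^k}\lesssim N^{s_c}\|P_Nf\|_2,\qquad
\|b_N\|_{L^k_T}\lesssim T^\varepsilon N^{s_c+3\varepsilon}\|P_Nf\|_2 .
$$

The lemma follows because $a^k\le\sum a_N^k$, $b^k\le\sum b_N^k$ and $\ell^2\subset\ell^k$. ∎

## 3. The nonlinear estimate and the fixed point

For any $h(t,z)$ and any $A(x),B(t)\ge0$, Cauchy–Schwarz in $t$ gives

$$
\|h\sqrt{AB}\|_{L^1_TL^2_z}
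\le\|B\|_{L^1_T}^{1/2}\Big(\int_0^T\!\!\int A|h|^2\,dz\,dt\Big)^{1/2}
\le\|B\|_{L^1_T}^{1/2}\|A\|_{L^1}^{1/2}\|h\|_{L^\infty_xL^2_{y,T}} .
$$

Apply Lemma 4 to band-limited $f_1,\dots,f_k$. Let $A$ be the product of the $k$ functions $a$, and $B$ the product of the $k$ functions $b$. By Hölder's inequality,

$$
\Big\|h\prod_{j=1}^k(Uf_j)^*\Big\|_{L^1_TL^2_z}
\lesssim T^\gamma\,\|h\|_{L^\infty_xL^2_{y,T}}\prod_{j=1}^k\|f_j\|_{H^s}. \tag{4}
$$

Next, Duhamel's formula writes each $u\in X^s_T$ as a superposition of free waves:

$$
u(t)=\int_{[0,T]}\mathbf 1_{\{\tau\le t\}}\,U(t)g(\tau)\,d\mu(\tau),\qquad
\int\|g(\tau)\|_{H^s}\,d\mu(\tau)=\|u\|_{X^s_T}. \tag{5}
$$

Here $\mu=\delta_0+d\tau$, $g(0)=u(0)$, and $g(\tau)=U(-\tau)Lu(\tau)$ for $\tau>0$. In particular $\sup_t\|u(t)\|_{H^s}\le\|u\|_{X^s_T}$. The map $u\mapsto(u(0),Lu)$ is an isometry onto $H^s\times L^1_TH^s$, so $X^s_T$ is complete.

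**Proposition 5.** *There is $C=C(d,k,s)$ such that*

$$
\|\partial_x(u_0u_1\cdots u_k)\|_{L^1_TH^s}\le C\,T^\gamma\prod_{j=0}^k\|u_j\|_{X^s_T}.
$$

*Proof.* Insert (5) for each factor. By Minkowski's inequality, it suffices to treat free waves $u_j=Uf_j$. By density we may take the $f_j$ band-limited; the embedding $H^s\subset L^{k+1}$ identifies the limit of the products.

Fix $t$ and let $F=u_0\cdots u_k$. By Plancherel's theorem,

$$
\|\partial_xF\|_{H^s}^2\lesssim\|\partial_xF\|_2^2+\sum_NN^{2s+2}\|P_{>(k+1)N}F\|_2^2 .
$$

The product $\prod_jP_{\le N}u_j$ has spectrum in $\{|\zeta|\le(k+1)N\}$. Subtracting it and replacing one factor at a time, we get

$$
\|P_{>(k+1)N}F\|_2\le\Big\|F-\prod_jP_{\le N}u_j\Big\|_2\le\sum_j\Big\|(P_{>N}u_j)\prod_{i\ne j}u_i^*\Big\|_2 .
$$

Together with the ordinary product rule for $\partial_xF$, this yields

$$
\|\partial_xF\|_{H^s}\lesssim\sum_j\Big\|h_j\prod_{i\ne j}u_i^*\Big\|_2,
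\qquad h_j=\Big(|\partial_xu_j|^2+\sum_NN^{2s+2}|P_{>N}u_j|^2\Big)^{1/2}. \tag{6}
$$

By Lemma 3(a), and because $s>0$,

$$
\|h_j\|_{L^\infty_xL^2_{y,t}}^2\le\|f_j\|_2^2+\sum_NN^{2s}\|P_{>N}f_j\|_2^2\lesssim\|f_j\|_{H^s}^2 .
$$

Integrate (6) in $t$ and apply (4). ∎

**Proof of Theorem 1.** The solutions of (1) in $X^s_T$ are the fixed points of

$$
\Phi u(t)=U(t)\phi-\int_0^tU(t-\tau)\,\partial_x(u^{k+1})(\tau)\,d\tau .
$$

Choose $c_0$ so that $T^\gamma R^k\le c_0$ implies $(k+1)CT^\gamma(2R)^k\le\frac12$. For $u,v$ in the closed ball of radius $2R$ in $X^s_T$, Proposition 5 gives

$$
\|\Phi u\|_{X^s_T}\le R+CT^\gamma(2R)^{k+1}<2R,\qquad
\|\Phi u-\Phi v\|_{X^s_T}\le\tfrac12\|u-v\|_{X^s_T}. \tag{7}
$$

So $\Phi$ has exactly one fixed point in this ball. For two data, the same estimate gives

$$
\|u-\tilde u\|_{X^s_T}\le\|\phi-\tilde\phi\|_{H^s}+\tfrac12\|u-\tilde u\|_{X^s_T},
$$

which is the Lipschitz bound.

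Let $v\in X^s_T$ be any solution. The function $\tau\mapsto\|v\|_{X^s_\tau}$ is continuous and is at most $R$ at $\tau=0$. By the first inequality in (7) on $[0,\tau]$, it never equals $2R$. Hence $v$ lies in the ball, and $v=u$.

Finally, suppose $s=s_c$. Then $\gamma=0$, and every estimate above holds with $T=\infty$. Since $Lu\in L^1([0,\infty);H^{s_c})$, formula (5) shows that $U(-t)u(t)$ converges in $H^{s_c}$ as $t\to\infty$. This is scattering. ∎

This completes the proof of the Linares–Ramos theorem.

## 4. Complements

### 4.1. The norms of Linares and Ramos

The norm used in [LR] is an $\ell^2$ sum over dyadic blocks of three quantities:

* the $L^\infty_TH^s$ norm;
* the $L^\infty_xL^2_{y,T}$ norm of $s+1$ derivatives;
* the $L^4_xL^\infty_{y,T}$ norm of slightly fewer than $s-\frac d2+\frac14$ derivatives.

For finite $T$, Lemma 3 bounds this norm of $Uf$ by a constant times $\|f\|_{H^s}$. For the lowest block of the second quantity, use instead the Bernstein inequality

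$$
\|g\|_{L^\infty_xL^2_y}\lesssim\|g\|_2\qquad\text{when $g$ has spectrum in a fixed ball.} \tag{8}
$$

By (5), $X^s_T$ embeds continuously in their space. Our solutions therefore have all the space-time bounds obtained in [LR], with Lipschitz dependence in those norms.

### 4.2. Unconditional uniqueness

We use time intervals whose length depends on the frequency, an idea familiar from Koch and Tzvetkov [KT]. For an interval $J$, let $X^r(J)$ denote the time translate of $X^r_{|J|}$.

**Proof of Theorem 2.** Lowering $s$, we may assume

$$
0<\sigma:=s-s_c<\tfrac2k-\tfrac1{k-1}.
$$

Fix $r\in(s_c,s)$ and put $\delta=\gamma(r)>0$. It suffices to show that every solution $u\in C([0,T];H^s)$ belongs to $X^r_{\tau_0}$ for some $\tau_0>0$. Indeed, Theorem 1 then shows that two solutions which agree at one time agree a little longer, and the set of times at which they agree is closed.

*Step 1: a finite quantity.* Put

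$$
\alpha=s+1+\tfrac d2,\qquad E=1+\sup_t\|u(t)\|_{H^s},\qquad V_N(I)=N^{s+1}\|P_N(u^{k+1})\|_{L^1_IL^2_z}.
$$

Since $\|P_Ng\|_2\lesssim N^{d/2}\|g\|_1$, we have $V_N(I)\lesssim E^{k+1}N^\alpha|I|$.

Fix $Q\ge1$. For $0\le\tau\le\min\{1,T\}$, call an interval $I\subset[0,T]$ *$N$-short* if $|I|\le\tau\min\{1,(Q/N)^\alpha\}$. Set

$$
D=D(\tau)=E+\sup\{V_N(I):\ N\ge1,\ I\text{ is $N$-short}\}.
$$

Then $D(0)=E$. By the bound on $V_N$ and its additivity in $I$, the function $D$ is finite and Lipschitz in $\tau$, with constant $O(E^{k+1}Q^\alpha)$. We will prove

$$
D(\tau)\le E+\rho(\tau)D(\tau)^{k+1}, \tag{9}
$$

where $\rho$ is nondecreasing, independent of $Q$, and tends to $0$ as $\tau\to0$.

*Step 2: estimates on a short interval.* With the convention that $P_{\le M/2}=0$ for $M=1$, we have $u^{k+1}=\sum_MG_M$ in $L^1_z$ at each time, where

$$
G_M=(P_{\le M}u)^{k+1}-(P_{\le M/2}u)^{k+1}=\sum_{j=0}^k(P_Mu)(P_{\le M}u)^j(P_{\le M/2}u)^{k-j}.
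$$

Let $J$ be $M$-short. It is $M'$-short for every dyadic $M'\le M$, so $\|P_{M'}u\|_{X^0(J)}\lesssim D(M')^{-s}$. By (5), Lemma 3 and (8),

$$
\begin{gathered}
\sum_{M'\le M}\|P_{M'}u\|_{X^r(J)}\lesssim D,\qquad
\|P_{M'}u\|_{L^\infty_xL^2_{y,J}}\lesssim D(M')^{-s-1},\\
\sum_{M'\le M}\|P_{M'}u\|_{L^{k-1}_xL^\infty_{y,J}}\lesssim DM^{\frac d2-\frac1{k-1}-s}.
\end{gathered}
$$

The last bound uses $k-1>2$, and its exponent is positive by the choice of $\sigma$. The first two bounds, with (4) and (5) at regularity $r$ and $h=P_Mu$, give

$$
\|G_M\|_{L^1_JL^2_z}\lesssim\tau^\delta D^{k+1}M^{-s-1}. \tag{10}
$$

Fix a power of two $c\le1/(4k)$, and suppose $M\ge N/c$. In each term of $G_M$, split the last $k$ factors at frequency $cM$. If all of them have frequency at most $cM$, the product has spectrum in $\{|\zeta|\ge M/4\}$, and $P_N$ annihilates it.

Every other product has two factors of frequency comparable to $M$. Put these in $L^\infty_xL^2_{y,J}$ and the other $k-1$ factors in $L^{k-1}_xL^\infty_{y,J}$. Hölder's inequality bounds the product in $L^1(J\times\mathbb R^d)$. Hence, for $M\ge N/c$,

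$$
\|P_NG_M\|_{L^1_JL^2_z}\lesssim D^{k+1}N^{\frac d2}M^{-2s-3+(k-1)(\frac d2-s)}=D^{k+1}N^{\frac d2}M^{-\alpha-k\sigma}. \tag{11}
$$

*Step 3: summation.* Let $I$ be $N$-short. If $M<cN$, then $P_NG_M=0$. If $M\ge cN$, then $I$ is a union of $O((M/N)^\alpha)$ intervals that are $M$-short.

By (10), the contribution of $G_M$ to $V_N(I)$ is therefore $O(D^{k+1}\tau^\delta(M/N)^{d/2})$. By (11), it is also $O(D^{k+1}M^{-k\sigma})$ when $M\ge N/c$. Thus (9) holds with

$$
\rho(\tau)=C'\Big(\tau^\delta+\sum_M\min\{\tau^\delta M^{d/2},\ M^{-k\sigma}\}\Big),
$$

which tends to $0$ by dominated convergence.

Choose $\tau_0>0$, independently of $Q$, such that $\rho(\tau_0)(2E)^{k+1}<E$. By (9) and continuity, $D$ cannot reach $2E$ on $[0,\tau_0]$. Taking $Q=N$ gives $V_N([0,\tau_0])\le E$ for every $N$. Therefore

$$
\|Lu\|_{L^1_{\tau_0}H^r}\lesssim\sum_NN^{r-s}E<\infty,
$$

so $u\in X^r_{\tau_0}$. ∎

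### 4.3. The $L^2_x$ maximal estimate

Section 4.2 of the May 2020 version of [LR] conjectures that, for all $d\ge3$,

$$
\|Uf\|_{L^2_xL^\infty_{y,\,t\in[0,1]}}\lesssim\|f\|_{H^m}\qquad\text{for }m>\tfrac{d-1}2. \tag{12}
$$

The case $d=3$ is in [RV2]. Our kernel argument proves (12) for all $d\ge3$.

Let $0<\theta<1$. Applying (3) twice gives $\langle x\rangle^2|K_\chi|\lesssim\langle t\rangle^{2-\theta}$. Thus, for $|t|\le N^3$,

$$
|K_\chi|\lesssim\min\{\langle x\rangle^{-\theta},\ N^{3(2-\theta)}\langle x\rangle^{-2}\}.
$$

The right side has $L^1_x$ norm $O(N^{3(1-\theta)})$. Run the duality argument of Lemma 3(b) with $p=2$ on the time interval $[0,N^3]$, and rescale. This gives

$$
\|UP_Nf\|_{L^2_xL^\infty_{y,\,t\in[0,1]}}\lesssim N^{\frac{d-1}2+\frac32(1-\theta)}\|P_Nf\|_2 .
$$

Taking $\theta$ close to $1$ and summing over $N$ proves (12).

## References

[CL] S. Correia and P. Leite, *Sharp local existence and nonlinear smoothing for dispersive equations with higher-order nonlinearities*, arXiv:2412.11808.

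[COS] S. Correia, F. Oliveira and J. Drumond Silva, *Sharp local well-posedness and nonlinear smoothing for dispersive equations through frequency-restricted estimates*, arXiv:2302.03575.

[F] A. V. Faminskii, *The Cauchy problem for the Zakharov–Kuznetsov equation*, Differential Equations 31 (1995), 1002–1012.

[G] A. Grünrock, *On the generalized Zakharov–Kuznetsov equation at critical regularity*, arXiv:1509.09146.

[H] L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972), 505–510.

[HK] S. Herr and S. Kinoshita, *The Zakharov–Kuznetsov equation in high dimensions: small initial data of critical regularity*, arXiv:2008.10256.

[K] S. Kinoshita, *Well-posedness for the Cauchy problem of the modified Zakharov–Kuznetsov equation*, Funkcial. Ekvac. 65 (2022), 139–158.

[KPV1] C. E. Kenig, G. Ponce and L. Vega, *Well-posedness of the initial value problem for the Korteweg–de Vries equation*, J. Amer. Math. Soc. 4 (1991), 323–347.

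[KPV2] C. E. Kenig, G. Ponce and L. Vega, *Well-posedness and scattering results for the generalized Korteweg–de Vries equation via the contraction principle*, Comm. Pure Appl. Math. 46 (1993), 527–620.

[KT] H. Koch and N. Tzvetkov, *On the local well-posedness of the Benjamin–Ono equation in $H^s(\mathbb R)$*, Int. Math. Res. Not. (2003), no. 26, 1449–1464.

[LR] F. Linares and J. P. G. Ramos, *Maximal function estimates and local well-posedness for the generalized Zakharov–Kuznetsov equation*, arXiv:2005.12485.

[RV1] F. Ribaud and S. Vento, *A note on the Cauchy problem for the 2D generalized Zakharov–Kuznetsov equations*, C. R. Math. 350 (2012), 499–503.

[RV2] F. Ribaud and S. Vento, *Well-posedness results for the 3D Zakharov–Kuznetsov equation*, arXiv:1111.2850.

[T] T. Tao, *Nonlinear Dispersive Equations: Local and Global Analysis*, CBMS 106, Amer. Math. Soc., 2006.
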